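\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\begin{document}

\title{The exact bifurcation diagram and the Liouville tori\\
of the Kowalevski gyrostat in two constant fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bifurcation diagram of the Kowalevski gyrostat in two constant fields is known to lie on two surfaces and two straight lines. We determine it exactly, for all physical parameters of the irreducible problem. The image of the momentum map is described by the non-negativity of three polynomials on a half-line, and its iso-energetic sections are convex. The diagram is the part of the discriminant set lying in this image, with one explicit open piece removed. A non-empty regular integral manifold consists of 1, 2, 4 or 8 tori; the number is read from the order of the real roots of a cubic and a quartic. We also find how the tori bifurcate across every sheet of the diagram.
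\end{abstract}

\section{Introduction}

The case of S.\,Kowalevski \cite{Kowa} remains integrable when a second constant field and a gyrostatic momentum $\lambda$ are added. O.I.\,Bogoyavlensky \cite{Bogo} and H.\,Yehia \cite{Yeh} extended the Kowalevski integral, and A.G.\,Reyman and M.A.\,Semenov-Tian-Shansky \cite{ReySem} obtained the last integral from a Lax representation. In general the resulting system has three degrees of freedom and no continuous symmetry.

M.P.\,Kharlamov \cite{Kh} found the critical set of its momentum map $J$. He proved that the bifurcation diagram $\Sigma$ is \emph{contained} in the union $\Gamma$ of two surfaces $\Gamma_1,\Gamma_2$ and two lines $\Gamma_\pm$. This leaves open which points of $\Gamma$ belong to $\Sigma$, which values of the integrals are attained, and what the integral manifolds are.

For the top ($\lambda=0$) these questions were answered in \cite{KhReg,KhRy} through a detailed study of the critical subsystems. For the gyrostat, I.I.\,Kharlamova and G.E.\,Smirnov \cite{KhSm} found the existence conditions of the critical motions of rank~1. The types of all critical points were calculated in \cite{KRSS}, and the diagrams of the critical subsystem over $\Gamma_2$ were classified in \cite{RSK}. To our knowledge, the image of $J$, the set $\Sigma$ itself and the number of tori have not been found for $\lambda\ne0$.

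In the present paper we find all three, with no restriction on the parameters of the irreducible gyrostat. The image $\cD$ of $J$ is given by explicit inequalities (Theorem~\ref{th1}). The natural guess $\Sigma=\cD\cap\Gamma$ turns out to be false for all parameters: an open piece $\Pi\subset\Gamma_1$ lies inside $\cD$ and carries no critical motions. It is the only exception (Theorem~\ref{th2}). Theorem~\ref{th3} gives the number of tori over every regular value, and Theorem~\ref{th4} gives their bifurcations. Over the curves along which the sheets of $\Sigma$ meet or have cusps, and over $\Gamma_\pm$, we decide whether the integral manifold is non-empty and critical, but we do not describe its topology.

Our tool is the spectral curve of \cite{ReySem,BobReySem}. The idea of counting Liouville tori on a real Prym variety is due, for the classical top, to M.\,Audin and R.\,Silhol \cite{AS}. The description of Hermitian matrices with a given spectral curve by flat unitary bundles on one half of the curve goes back to V.\,Vinnikov \cite{Vin}. The relation between nodes and singularities of the momentum map is treated for polynomial matrix systems by A.\,Izosimov \cite{Iz}. We prove the versions needed here, because our curve may have arbitrary singularities and all its symmetries must be respected.

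\section{Gyrostat equations and the Lax operator}

After the parametrical reduction of \cite{Kh}, the equations of motion are
$$
\dot{\bf M}={\bf M}\times\bs\omega+{\bf e}_1\times\bs\alpha+{\bf e}_2\times\bs\beta,\qquad
\dot{\bs\alpha}=\bs\alpha\times\bs\omega,\qquad \dot{\bs\beta}=\bs\beta\times\bs\omega,
$$
where ${\bf M}=(2\omega_1,2\omega_2,\omega_3+\lambda)$. The phase space $P^6$ is defined by $|\bs\alpha|=a$, $|\bs\beta|=b$, $\bs\alpha\cdot\bs\beta=0$. As in \cite{Kh}, we always suppose
$$
a>b>0,\qquad \lambda\ne0,
$$
and write $p^2=a^2+b^2$, $r^2=a^2-b^2$. In the variables
$$
\begin{array}{ll}
x=\alpha_1-\beta_2+i(\alpha_2+\beta_1),& y=\alpha_1+\beta_2+i(\alpha_2-\beta_1),\\
z=\alpha_3+i\beta_3,& w=\omega_1+i\omega_2
\end{array}
$$
the equations of $P^6$ become
\begin{equation}\label{geom}
z^2+x\bar y=r^2,\qquad |x|^2+|y|^2+2|z|^2=2p^2,
\end{equation}
and the integrals in involution are \cite{Kh}
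\begin{equation}\label{ints}
\begin{aligned}
H&=|w|^2+\tfrac12\omega_3^2-\re y,\\
K&=|w^2+x|^2+2\lambda(\omega_3-\lambda)|w|^2+4\lambda\re(\bar wz),\\
4G&=(p^2-|x|^2)\omega_3^2+4\omega_3\re(\bar xzw)+|\bar xw+y\bar w|^2-2p^2\re y\\
&\quad+2r^2\re x+2\lambda\omega_3|z|^2+4\lambda\re(yz\bar w)+\lambda^2(p^2-|y|^2).
\end{aligned}
\end{equation}
The map $J=G\times K\times H$ is proper. Hence the set $\Sigma$ of its critical values is also the set over which $J$ is not a smooth locally trivial bundle. For $c=(g,k,h)$ put $J_c=J^{-1}(c)$, $\tilde h=h-\lambda^2/2$ and
\begin{equation}\label{pol}
\begin{aligned}
\Theta(s)&=2s^2-(2h+\lambda^2)s+p^2,\\
\Phi(s)&=-8\lambda^2s^3+4(k+2\lambda^2h)s^2+2(4g-2p^2h-p^2\lambda^2)s+r^4,\\
\Psi(s)&=s^4-2\tilde hs^3+(\tilde h^2+p^2-k)s^2-2gs+a^2b^2 .
\end{aligned}
\end{equation}
These polynomials satisfy $\Theta^2=\Phi+4\Psi$.

We use a real form of the Lax matrix of \cite{ReySem}. Regard $\C^2$ as $\R^4$, with the Euclidean product $\re\langle\xi,\xi'\rangle$ and the symplectic form $\Omega(\xi,\xi')=\re\langle i\xi,\xi'\rangle$. The skew-symmetric elements of $\mathfrak{sp}(4,\R)$ are the maps $\xi\mapsto iX\xi$ with $X$ Hermitian. The symmetric ones are the maps $\xi\mapsto S\bar\xi$ with $S=S^T$. Let $\theta$ be the involution equal to $1$ on the former and to $-1$ on the latter. Put
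$$
L(u)=u^{-1}L_{-1}+L_0+uL_1,\qquad L_{-1}\xi=S\bar\xi,\quad L_0\xi=iX\xi,\quad L_1\xi=E\bar\xi,
$$
$$
X=\begin{pmatrix}\lambda&iw\\-i\bar w&-\omega_3\end{pmatrix},\qquad
S=\begin{pmatrix}x&iz\\iz&\bar y\end{pmatrix},\qquad
E=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
$$
By (\ref{geom}), $P^6$ is the subset
\begin{equation}\label{P6}
X_{11}=\lambda,\qquad \det S=r^2,\qquad \tr S\bar S=2p^2
\end{equation}
of the ten-dimensional space $\mathcal X$ of all pairs $(X,S)$. The singular values of $S$ are then $a\pm b$. For complex $u$ the operator $L(u)$ acts on $\C^4=\R^4\otimes\C$. It satisfies $L(-u)=\theta L(u)$ and is skew-Hermitian for imaginary $u$. Everywhere below $s=u^2/2$, and $\#$ denotes the adjugate matrix.

\begin{lemma}\label{lem1}
At the points of $J_c$,
\begin{equation}\label{curve}
\det(L(u)-\mu)=\mu^4-2u^{-2}\Theta(s)\mu^2+u^{-4}\Phi(s).
\end{equation}
Thus the eigenvalues are given by $u^2\mu^2=\Theta\pm2\sqrt\Psi$.
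\end{lemma}

\begin{proof}
Let $u$ be real and $Y=u^{-1}S+uE$. The complexification of $L$ has the matrix $\left(\begin{smallmatrix}iX&Y\\ \bar Y&-i\bar X\end{smallmatrix}\right)$. Hence $\frac12\tr L^2=\tr Y\bar Y-\tr X^2=2u^{-2}\Theta$. The Schur complement gives
$$
\det L=(\det X)^2+|\det Y|^2-\tr T\bar T,\qquad T=X^\#Y .
$$
Here $\det X=-\lambda\omega_3-|w|^2$, $\det Y=r^2u^{-2}+x$ and
$$
T=\frac1u\begin{pmatrix}wz-\omega_3x&-i(\omega_3z+w\bar y)\\ i(\bar wx+\lambda z)&\lambda\bar y-\bar wz\end{pmatrix}
+u\begin{pmatrix}0&-iw\\0&\lambda\end{pmatrix}.
$$
Expanding and comparing with (\ref{ints}), with the help of (\ref{geom}), we get
$$
\det L=-\lambda^2u^2+(K+2\lambda^2H)+(4G-2p^2H-p^2\lambda^2)u^{-2}+r^4u^{-4}.\qedhere
$$
\end{proof}

The \emph{spectral curve} is the zero set of (\ref{curve}) in $\{u\ne0\}$. Its singular points lie exactly over the multiple roots of $\Phi$ (then $\mu=0$) and of $\Psi$ (then $u^2\mu^2=\Theta$). So it is singular exactly on the set $\Gamma=\Gamma_1\cup\Gamma_2\cup\Gamma_+\cup\Gamma_-$ of \cite{Kh}:
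$$
\begin{array}{ll}
\Gamma_1:& k=4\lambda^2s-2\lambda^2h+\dfrac{r^4}{4s^2},\qquad g=-\lambda^2s^2+\dfrac{p^2}{2}\Big(h+\dfrac{\lambda^2}{2}\Big)-\dfrac{r^4}{4s};\\[3mm]
\Gamma_2:& k=3s^2-4\tilde hs+p^2+\tilde h^2-\dfrac{a^2b^2}{s^2},\qquad g=-s^3+\tilde hs^2+\dfrac{a^2b^2}{s};\\[3mm]
\Gamma_\pm:& k=(a\pm b)^2,\qquad g=\mp ab\,\tilde h .
\end{array}
$$
The real parameter $s\neq0$ is a multiple root of $\Phi$ on $\Gamma_1$ and of $\Psi$ on $\Gamma_2$. On $\Gamma_\pm$ we have $\Psi=(s^2-\tilde hs\mp ab)^2$.

Call $c\in\Gamma$ \emph{simple} if only one of $\Phi,\Psi$ has a multiple root, and this root $s_0$ is unique and double. Then $s_0$ is real, $\Theta(s_0)\ne0$, and the singular points of the curve are nodes. The points that are not simple fill $\Gamma_\pm$, $\Gamma_1\cap\Gamma_2$ and the cuspidal edges.

Finally, introduce the sets
\begin{equation}\label{D}
\cD=\{c:\ \Theta(s)\geqslant0,\ \Phi(s)\geqslant0,\ \Psi(s)\geqslant0\ \text{ for all } s\leqslant0\},
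\end{equation}
\begin{equation}\label{Pi}
\Pi=\{c\in\Gamma_1:\ s_0>0,\ \Theta(s_0)<0,\ \Psi(s')<0\ \text{ for some } s'>s_0\},
\end{equation}
where $s_0$ is the multiple root of $\Phi$. By Lemma~\ref{lem1}, $c\in\cD$ means that all four roots $\mu$ are imaginary whenever $u$ is imaginary. Therefore $J(P^6)\subset\cD$.

\section{Critical points and the spectral curve}

Fix $\zeta\in P^6$. Let $\cZ$ be the space of Laurent polynomials $M(u)$ with coefficients in $\mathfrak{sp}(4,\R)$ such that $M(-u)=\theta M(u)$ and $[L,M]=0$. Let $\cZ_0\subset\cZ$ consist of all $\phi L+\psi L^\#$ with even real Laurent polynomials $\phi,\psi$. Note that $L^\#=\frac12(\tr L^2)L-L^3$.

\begin{lemma}\label{lem2}
The point $\zeta$ is critical if and only if, for some complex $u_0\ne0$, the operator $L(u_0)$ has an eigenspace of dimension at least two. In this case some linear relation among $dG,dK,dH$ at $\zeta$ contains $dK$. Moreover, $\operatorname{corank}dJ(\zeta)\leqslant\dim\cZ/\cZ_0$.
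\end{lemma}

\begin{proof}
If $L(u_0)-\mu_0$ has corank at least two, then all first derivatives of the determinant vanish at this matrix. So $(u_0,\mu_0)$ is a singular point of the curve, and $\zeta$ is critical for the function $\det(L(u_0)-\mu_0)$. This function has the form $K+c_1G+c_2H+c_3$. Its real part gives the required relation.

On $\mathcal X$ write
$$
\tfrac12\tr L^2=u^2+f_1+f_2u^{-2},\qquad \det L=f_3u^2+f_4+f_5u^{-2}+f_6u^{-4}.
$$
The functions $f_2=\tr S\bar S$, $f_3=-X_{11}^2$, $f_6=|\det S|^2$ are independent at $\zeta$. Their common level near $\zeta$ is swept out from $P^6$ by the circle of conjugations by $\diag(e^{i\vartheta},1)$, which preserves all $f_j$. Hence the linear relations among $dG,dK,dH$ on $P^6$ correspond bijectively to those among $df_1,\dots,df_6$ on $\mathcal X$.

Such a relation says that the constant term of $\tr(M\,\delta L)$ vanishes for all $\delta L=u^{-1}\delta L_{-1}+\delta L_0$, where
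\begin{equation}\label{M}
M=\phi L+\psi L^\#,\qquad \phi\in\operatorname{span}(1,u^2),\quad \psi\in\operatorname{span}(u^{-2},1,u^2,u^4).
\end{equation}
This means that $M=M_++M_-$, where $M_+$ contains only powers $u^j$ with $j\geqslant2$ and $M_-$ only those with $j\leqslant-1$. In the equality $[L,M_+]=-[L,M_-]$ the two sides have no power of $u$ in common. Thus $M_\pm\in\cZ$.

Suppose $M_+\in\cZ_0$. Then $M_\pm=\phi_\pm L+\psi_\pm L^\#$ with even Laurent polynomials $\phi_\pm,\psi_\pm$. If $\pm\mu_1,\pm\mu_2$ are the eigenvalues of $L$, then $M_\pm$ has the eigenvalues $\mu_1(\phi_\pm+\psi_\pm\mu_2^2)$ and $\mu_2(\phi_\pm+\psi_\pm\mu_1^2)$. As $u\to0$ we have $\mu_{1,2}\sim(a\pm b)/u$ and $M_+=O(u^2)$. By evenness, $\phi_+=O(u^4)$ and $\psi_+=O(u^6)$. As $u\to\infty$ we have $\mu_1\sim u$, $\mu_2\to i\lambda$ and $M_-=O(u^{-1})$. Hence $\phi_-=O(u^{-2})$ and $\psi_-=O(u^{-4})$. Comparison with (\ref{M}) gives $\phi=\psi=0$. So $M\mapsto M_+$ embeds the space of relations in $\cZ/\cZ_0$.

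If all eigenspaces of $L(u)$ are lines for all $u\ne0$, then $1,L,L^2,L^3$ is a basis of the centralizer of $L(u)$ for each $u\neq 0$. An element of $\cZ$ is then a combination of $L$ and $L^3$ with even real Laurent coefficients. Thus $\cZ=\cZ_0$, and $\zeta$ is regular.
\end{proof}

In particular $\Sigma\subset\Gamma$, which is Theorem~3 of \cite{Kh}.

\begin{lemma}\label{lem3}
Let $c\in\Pi$. Then $\Psi$ has four roots satisfying $0<s_1<s_2<s_0<s_3<s_4$, the point $c$ is interior to $\cD$, and $J_c$ has no critical points.
\end{lemma}

\begin{proof}
We have $\Phi=(s-s_0)^2(r^4s_0^{-2}-8\lambda^2s)$, and $\Phi>0$ wherever $\Psi<0$. Hence $\Phi>0$ for all $s\leqslant s'$ other than $s_0$. The polynomial $\Theta$ has a root in $(0,s_0)$, and $4\Psi=-\Phi<0$ there. Since $\Psi(0)>0$, $\Psi(s_0)>0$ and $\Psi(s')<0$, the roots of $\Psi$ are as stated. Also $2h+\lambda^2>0$. So $\Theta,\Phi,\Psi$ are positive for $s\leqslant0$, and $c$ is interior to $\cD$.

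For $u>0$ consider the quadratic form $\Omega(L(u)\xi,\xi)$ on $\R^4$. It is non-degenerate for $s\in(s_1,s_4)\setminus\{s_0\}$, because $\Phi>0$ there. On $(s_1,s_2)$ and $(s_3,s_4)$ no eigenvalue of $L$ is imaginary. There the eigenvalues with positive real part define an invariant Lagrangian plane, on which the form vanishes. So its signature is zero on both sides of $s_0$.

If $J_c$ had a critical point, then $\dim\ker L(u_0)=2$ for $u_0=\sqrt{2s_0}$ by Lemma~\ref{lem2}. Near $u_0$ split $\R^4$ into two invariant $\Omega$-orthogonal planes. On the first, $L=(u-u_0)\ell(u)$ with analytic $\ell$. On the second, the determinant of $L(u_0)$ is $-2\Theta(s_0)u_0^{-2}>0$. Since $\Phi''(s_0)>0$, we get $\det\ell(u_0)>0$. Thus $\Omega(\ell(u_0)\xi,\xi)$ is definite, and the signature jumps by $4$ at $s_0$. This is a contradiction.
\end{proof}

\section{Integral manifolds}

Fix $c\in\cD$. Let $\cC$ be the compact Riemann surface, possibly disconnected, that normalizes the spectral curve. It covers the $u$-sphere with four sheets; let $\mathfrak r$ be the ramification divisor. It carries the involutions
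$$
\tau(u,\mu)=(u,-\mu),\qquad \rho(u,\mu)=(\bar u,\bar\mu).
$$
Over $u=0$ the function $u\mu$ takes the four values $\pm a\pm b$. Denote by $o_1,o_2$ the points where it equals $a+b$ and $a-b$. Over $u=\infty$ there are two points with $\mu/u=\pm1$ and two with $\mu=\pm i\lambda$. Denote by $q$ the point with $\mu=i\lambda$.

There is no ramification over the rest of the imaginary axis either, since a ramified Puiseux series cannot have all its values imaginary on both sides of a point of this axis. So the pre-image $\cC_+$ of the closed half-plane $\{\re u\geqslant0\}\cup\{\infty\}$ is a compact bordered surface, invariant under $\tau$ and $\rho$.

A \emph{spectral datum} consists of the following objects.
\begin{enumerate}
\item[(i)] A holomorphic line bundle $\cM$ on $\cC_+$, with a real-analytic Hermitian metric over $\partial\cC_+$.
\item[(ii)] An antilinear antiholomorphic involution $\cR$ of $\cM$ covering $\rho$, isometric over $\partial\cC_+$.
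\item[(iii)] An isomorphism $\varpi:\cM\otimes\tau^*\cM\to\cO(\mathfrak r)$, isometric over $\partial\cC_+$, such that
$$
\varpi(f',f)=-\varpi(f,f')\circ\tau,\qquad \varpi(\cR f,\cR f')=\overline{\varpi(f,f')\circ\rho}.
$$
\item[(iv)] Unit vectors $v_1,v_2$ in the fibres over $o_1,o_2$, fixed by $\cR$.
\end{enumerate}
At an unramified fixed point of $\rho\tau$ the number $-i\varpi(f,\cR f)$ is real. Its sign is called the \emph{Krein sign}. We require in addition that the Krein sign at $q$ be positive. This can always be achieved by replacing $\varpi$ with $-\varpi$.

A point of $J_c$ makes the trivial bundle $\cO\otimes\C^4$ over the half-plane a module over the functions of $u$ and $\mu$, with $\mu$ acting as $L(u)$. Let $J_c^\circ$ be the set of points for which this action extends to $\cO_\cC$. Near the boundary, including $0$ and $\infty$, this is no restriction. Indeed, by Rellich's theorem on analytic families of Hermitian matrices \cite[Ch.~II, \S6]{Kato}, the bundle splits there into holomorphic eigenlines, orthogonal for imaginary $u$.

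If $c\notin\Gamma$, then $J_c^\circ=J_c$. Over a singular point $(u_0,\mu_0)$, the quotient of $\cO_\cC$ by the ideal $(u-u_0,\mu-\mu_0)$ has dimension equal to the multiplicity of the point. So, by Lemma~\ref{lem2},
\begin{equation}\label{crit}
\text{for } c\in\Gamma \text{ all points of } J_c^\circ \text{ are critical.}
\end{equation}
At a simple $c$ the converse also holds. If the eigenspace at a node is a plane, then the corresponding $2\times2$ block of $L(u)-\mu_0$ is divisible by $u-u_0$. The quotient has distinct eigenvalues at $u_0$, so the block splits into holomorphic eigenlines.

\begin{proposition}\label{prop1}
The points of $J_c^\circ$ correspond bijectively to the isomorphism classes of spectral data.
\end{proposition}

\begin{proof}
Take a point of $J_c^\circ$. Then $\cO\otimes\C^4=u_*\cM$ for a line bundle $\cM$. The standard metric and complex conjugation give (i) and (ii). The operator $\mu$ is skew with respect to $\Omega$, so $\Omega$ is the sum over the four sheets of a pairing $\varpi$. Since $u_*\cO(\mathfrak r)$ is dual to $u_*\cO$ under this summation, non-degeneracy of $\Omega$ is equivalent to $\varpi$ being an isomorphism onto $\cO(\mathfrak r)$. The other conditions in (iii) hold because the matrix of $\Omega$ is real, skew and orthogonal.

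Unit eigenvectors $v_1,v_2\in\R^4$ of $L_{-1}$ with the eigenvalues $a\pm b$ form a unitary basis $U$ of $\C^2$, and $S=U\diag(a+b,a-b)U^T$. By (\ref{P6}) we can make $\det U=1$. This fixes $(v_1,v_2)$ up to a common sign, which does not change the class of the datum.

The eigenline at $q$ lies in the complexified kernel of $L_1$. The compression of $L_0$ to this kernel is $X_{11}$ times the complex structure. Hence the Krein sign at $q$ is the sign of $X_{11}/\lambda$, and it is positive.

Conversely, take a datum. The bundle $u_*\cM$ has a real-analytic metric on the boundary of the half-plane, namely the orthogonal sum over the sheets. We use the classical factorization theorem (see \cite[Theorem 8.1.1]{PS}): a real-analytic positive definite matrix function on a circle equals $W^*W$, where $W$ is holomorphic and invertible on the closed disc and is unique up to a constant unitary factor. Thus $u_*\cM$ has a holomorphic frame that is orthonormal on the boundary, and its span $V$ is unique. By uniqueness $\cR$ preserves $V$. Choose the frame in the real part $V_\R$.

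In this frame the matrix of the form $\Omega=\sum\varpi$ is holomorphic, invertible, and unitary on the boundary. By reflection and Liouville's theorem it is constant. Being real, skew and orthogonal, it defines a complex structure on $V_\R$.

The matrix $L(u)$ of multiplication by $\mu$ is real for real $u$, skew with respect to $\Omega$, and skew-Hermitian on the boundary. It has only simple poles at $0$ and $\infty$. By reflection, $L=u^{-1}L_{-1}+L_0+uL_1$, with $L_0$ skew-symmetric and $L_{\pm1}$ symmetric in $\mathfrak{sp}(4,\R)$. Its characteristic polynomial is (\ref{curve}).

The eigenvalues of $L_1$ are $\pm1,0,0$. So $L_1\xi=E\bar\xi$ in a unitary basis of $V_\R$, unique up to $\diag(e^{i\vartheta},\pm1)$. The condition $\det(v_1,v_2)=1$ determines this basis up to a common sign, and therefore determines $X$ and $S$. We have $\det S=r^2$ and $\tr S\bar S=2p^2$. The leading coefficient of $\det L$ gives $X_{11}^2=\lambda^2$, and the Krein sign at $q$ gives $X_{11}=\lambda$. We obtain a point of $J_c^\circ$. The two constructions are inverse to each other.
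\end{proof}

Let $\cE$ be the normalized compact curve $t^2=\Psi(s)$. It is the quotient of $\cC$ by $\tau$ and $u\mapsto-u$, and $m=\mu^2=(\Theta+2t)/(2s)$ is a function on it. The product of the two values of $2sm$ over $s$ is $\Phi(s)$. The components of $\cE(\R)$ will be called ovals.

\begin{proposition}\label{prop2}
For every $c\in\cD\setminus\Pi$ a spectral datum exists.
\end{proposition}

\begin{proof}
Take a real rational function $\chi$ on $\cE$, non-zero on each component, and put $\phi=\mu\chi$. Then $\phi\circ\tau=-\phi$ and $\overline{\phi\circ\rho}=\phi$. Suppose that on the interior of $\cC_+$ there is a $\rho$-invariant divisor $D$ with
\begin{equation}\label{div}
D+\tau D=\operatorname{div}(\phi\,du).
\end{equation}
Put $\cM=\cO(D)$ on the interior. Near each boundary point declare a branch of $\phi^{-1/2}$ to be a generator of $\cM$, of norm one on the boundary. Then $\cR f=\overline{f\circ\rho}$ and $\varpi(f,f')=\pm\phi\,f\cdot(f'\circ\tau)$ satisfy (ii) and (iii), and the vectors (iv) exist.

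We solve (\ref{div}) on each orbit of the group generated by $\rho$ and $\tau$. If $Q$ is fixed neither by $\tau$ nor by $\rho\tau$, put the whole multiplicity at $Q,\rho Q$ and nothing at $\tau Q,\rho\tau Q$. At the remaining points it suffices that the multiplicity be even. At a fixed point of $\tau$ this is automatic, because the differential $\phi\,du$ is odd under $\tau$.

Let $\Lambda$ be the set of points of $\cE(\R)$ with $0<s<\infty$ near which $m\leqslant0$. The other interior fixed points of $\rho\tau$ lie over $\Lambda$, and $\cC_+\to\cE$ is a local isomorphism at them. So we need
\begin{equation}\label{par}
\ord_e\chi\equiv\ord_eds+\tfrac12\ord_em\pmod2\qquad\text{for all }e\in\Lambda.
\end{equation}

Any finite subset of $\cE(\R)$ with an even number of points on each oval is the set of real points of odd order of some $\chi$. Indeed, on each component of $\cE$ subtract an even multiple of a real point to get a divisor of degree zero. Its class lies in the identity component of the real Jacobian, which is a point or a circle. Hence it is twice a real class.

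On an oval not contained in $\Lambda$ the parity can be corrected by a point outside $\Lambda$. Suppose that an oval lies in $\Lambda$. It then avoids $s=\infty$, so $\Psi$ has four simple roots $0<s_1<\dots<s_4$ and the oval lies over $[s_2,s_3]$. The form $ds$ has two simple zeros on it, and all zeros of $m$ on it have even order. As $\Phi$ is cubic, the sum of the right-hand sides of (\ref{par}) over the oval is odd only if $m$ has a double zero on it. This zero lies over a double root $s_0$ of $\Phi$. We have $\Theta(s_0)\ne0$, since the roots of $\Psi$ are simple. At the other point over $s_0$ we have $m=\Theta(s_0)/s_0$, so $\Theta(s_0)<0$. Since $\Psi<0$ on $(s_3,s_4)$, this means $c\in\Pi$.
\end{proof}

Now suppose that $c\in\cD$ is simple or lies outside $\Gamma$. Let $\Psi_0$ be $\Psi$ with the factor $(s-s_0)^2$ removed, if $\Psi$ has such a factor. The components of $\{s\geqslant0:\Psi_0(s)\geqslant0\}$ will be called \emph{bands}. The simple real roots of $\Phi$ and $\Psi$ are positive, and those of $\Phi$ lie in the bands. Let $\nu\in\{0,2,4\}$ be the number of simple real roots of $\Psi$; there are $\nu/2$ bounded bands. Put $\varepsilon=1$ if the unbounded band contains three simple roots of $\Phi$, and $\varepsilon=0$ otherwise.

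\begin{proposition}\label{prop3}
Let $c\in\cD\setminus\Pi$ be simple or lie outside $\Gamma$. Then $J_c^\circ$ is homeomorphic to the disjoint union of $2^{\nu/2+\varepsilon}$ tori. Their dimension is $2$ in the first case and $3$ in the second.
\end{proposition}

\begin{proof}
Consider flat unitary line bundles $\cN$ on $\cC_+$ with the following structure: commuting parallel antiunitary involutions $\hat\rho,\hat\tau$ covering $\rho,\tau$, such that $\hat\rho\hat\tau=1$ over $q$, and $\hat\rho$-fixed unit vectors over $o_1,o_2$. Their isomorphism classes form a group $\mathcal G$. It acts on the spectral data by tensor product, $\varpi$ being multiplied by $\langle n,\hat\tau n'\rangle$.

This action is simply transitive. Indeed, the quotient of two data is a holomorphically trivial line bundle with a metric on the boundary. Solving the Dirichlet problem for the logarithm of this metric, we get its unique flat extension. The quotients of the involutions and of the pairings are isometric on the boundary, hence everywhere by the maximum principle. They give $\hat\rho$ and $\hat\tau$.

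Fixing one datum by Proposition~\ref{prop2}, we obtain a bijection $J_c^\circ\to\mathcal G$. The bundle $\cM$ with its metric depends continuously on the point of $J_c^\circ$. Hence so do the solution of the Dirichlet problem and the holonomy. Since $J_c^\circ$ is compact, the bijection is a homeomorphism.

To compute $\mathcal G$, pass to the quotient $\cY$ of $\cC_+$ by $\rho$ and $\tau$. It equals the quotient of $\cE$ by complex conjugation. So it is a disc if $\cE$ is rational, and an annulus or a M\"obius band otherwise; its boundary is $\cE(\R)$. The part of the boundary over $s<0$ comes from $\partial\cC_+$. The sign changes of $m$ cut the part over $s\geqslant0$ into \emph{real pieces} ($m\geqslant0$, stabilizer $\rho$) and \emph{imaginary pieces} ($m\leqslant0$, stabilizer $\rho\tau$). Each piece is an arc or a whole oval. If $\Phi$ has non-real roots, then one interior point of $\cY$ has the stabilizer $\tau$; there are no other interior points with a non-trivial stabilizer. Let $\cY'$ be $\cY$ with this point, if any, deleted.

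Regard $\cN$ as an oriented Euclidean plane bundle. It descends to a flat Euclidean plane bundle on $\cY'$ with a prescribed orientation covering. The action of the stabilizers amounts to a parallel line field along each real piece (the fixed line of $\hat\rho$) and a sign on each imaginary piece (the value of $\hat\rho\hat\tau$). These can be chosen freely. Indeed, at a common end of two pieces a sign commutes with any reflection. The holonomy around the deleted point reverses orientation, so it is automatically an involution.

Trivialize the fibre at $o_1$ by the marked vector and the orientation. The group $\pi_1(\cY')$ is free, so $\mathcal G$ has the following independent parameters.
\begin{itemize}
\item One circle for each generator of $\pi_1(\cY')$: the holonomy, lying in a prescribed component of $O(2)$.
\item One circle for each real arc not ending at $o_1$: its line, or the marked vector if the arc ends at $o_2$.
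\item One sign for each imaginary piece not ending at $q$.
\item One sign if a real arc joins $o_1$ to $o_2$: it compares the two marked vectors.
\item One sign if a real piece is an oval. Take this oval as one of the generators. Its holonomy is determined by the line and by the sign with which it acts on the line. Thus the circle of this generator is replaced by two circles.
\end{itemize}

The function $m$ changes sign at one point over each simple real root of $\Phi$, and nowhere else over $s>0$. It is positive near three of the four ends lying over $s=0,\infty$, and negative near the end $q$. So there are two or three real arcs, according as $\Phi$ has one or three simple real roots. The rank of $\pi_1(\cY')$ is the genus of $\cE$, increased by one if $\Phi$ has non-real roots. This gives the stated dimension.

Over a bounded band, $\cE(\R)$ is an arc from $o_1$ to $o_2$ or an oval, and $m$ changes sign on it either twice or not at all. In the first case there is exactly one imaginary arc. In the second case the whole arc or oval is one piece. In both cases the band contributes exactly one sign. Over the unbounded band there are $1+\varepsilon$ imaginary arcs, one of which ends at $q$. So the total number of signs is $\nu/2+\varepsilon$.
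\end{proof}

\section{The bifurcation diagram}

\begin{theorem}\label{th1}
The image of the momentum map is the set $\cD$ defined by $(\ref{D})$. In particular, the image of every iso-energetic level under $G\times K$ is convex.
\end{theorem}

\begin{proof}
We have seen that $J(P^6)\subset\cD$. By Propositions~\ref{prop1} and~\ref{prop2}, $J(P^6)\supset\cD\setminus\Pi$. The image is closed and $\Pi$ is a piece of a surface in the interior of $\cD$, so $J(P^6)=\cD$. For fixed $h$ the inequalities (\ref{D}) are linear in $(g,k)$.
\end{proof}

\begin{theorem}\label{th2}
The bifurcation diagram of the momentum map is
$$
\Sigma=\big(\cD\cap(\Gamma_1\cup\Gamma_2\cup\Gamma_+\cup\Gamma_-)\big)\setminus\Pi .
$$
The set $\Pi$ defined by $(\ref{Pi})$ is a non-empty open part of $\Gamma_1$ lying in the interior of $\cD$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem2} and~\ref{lem3} show that $\Sigma$ is contained in the right-hand side. If $c\in(\cD\cap\Gamma)\setminus\Pi$, then $J_c^\circ$ is non-empty by Propositions~\ref{prop1} and~\ref{prop2}, and it consists of critical points by (\ref{crit}).

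The conditions (\ref{Pi}) are open on $\Gamma_1$. Let $s_*=r^4/(8\lambda^2s_0^2)$ be the remaining root of $\Phi$. For small $s_0>0$ we have $s_*>s_0$, and we can choose $h$ with
$$
2s_0+p^2/s_0<2h+\lambda^2<2s_*+p^2/s_* .
$$
Then $\Theta(s_0)<0$, and $\Theta$ has a root in $(s_0,s_*)$, at which $4\Psi=-\Phi<0$. So $\Pi\ne\varnothing$.
\end{proof}

\begin{remark}
On $\Gamma_\pm$ we have $\Phi=[(a\pm b)^2-2\lambda^2s][4s^2-4hs+(a\mp b)^2]$, and the sum of the factors is $2\Theta$. So these lines contribute the rays $h\geqslant-(a\mp b)$. On $\Gamma_1$ the polynomial $\Phi=(s-s_0)^2(r^4s_0^{-2}-8\lambda^2s)$ does not depend on $h$. In the coordinates $(s_0,h)$ the set $\cD\cap\Gamma_1$ is therefore
$$
2h+\lambda^2\geqslant\max_{s<0}\frac{2s^2+p^2-\sqrt{\Phi(s)}}{s},
$$
and the piece $\Pi$ to be removed from it is
$$
0<s_0<s_*,\qquad 2s_0+\frac{p^2}{s_0}<2h+\lambda^2<\max_{s_0\leqslant s\leqslant s_*}\frac{2s^2+p^2+\sqrt{\Phi(s)}}{s}.
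$$
\end{remark}

\begin{theorem}\label{th3}
Let $c\in\cD\setminus\Sigma$. Then $J_c$ consists of exactly
$$
N=2^{\nu/2+\varepsilon}\in\{1,2,4,8\}
$$
Liouville tori. Here $\nu$ is the number of real roots of $\Psi$. The number $\varepsilon$ equals $1$ if $\Phi$ has three distinct real roots, none of which is less than a real root of $\Psi$, and equals $0$ otherwise.
\end{theorem}

\begin{proof}
Outside $\Gamma$ this is Proposition~\ref{prop3}. Near a point of $\Pi$ the map $J$ is locally trivial, and $\nu=4$, $\varepsilon=0$ by Lemma~\ref{lem3}.
\end{proof}

\begin{remark}
The value $N=8$ is attained whenever $8\lambda^4p^6<r^8$. Let $\Phi=8\lambda^2(s_0-s)^3$, so that $2s_0^2>p^2$. If $\Theta(s_0)=0$, then $\Theta<0$ and $\Psi>0$ at some point $s'$ slightly to the left of $s_0$. Decrease $h$ a little, keeping $\Phi$. Then $\Theta$ has roots in $(0,s')$ and in $(s',s_0)$, and $\Psi<0$ at both. So $\Psi$ has four simple roots in $(0,s_0)$. It remains to split the triple root of $\Phi$ into three real ones by a small change of $g$ and $k$.
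\end{remark}

\section{Bifurcations of Liouville tori}

Let $c\in\Sigma$ be simple, and let $\Delta$ be that of the polynomials $\Phi,\Psi$ which has the double root $s_0$. By Proposition~\ref{prop3} the critical points of $J_c$ fill
$$
N_0=2^{\nu/2+\varepsilon}
$$
two-dimensional tori. We cross $\Sigma$ by varying $k$. On the \emph{first side} the double root becomes a non-real pair, and on the \emph{second side} it becomes a real pair. For small $\delta>0$ put
$$
\Xi=\{G=g,\ H=h,\ |K-k|<\delta\}.
$$
The criterion in the next lemma agrees with the types calculated in \cite{KRSS}. We prove it because we shall need the local model.

\begin{lemma}\label{lem4}
If $s_0>0$, then $\Xi$ is a four-dimensional manifold and $K|_\Xi$ is a Morse--Bott function. The critical tori are elliptic if $\Theta(s_0)\Delta''(s_0)<0$ and hyperbolic if $\Theta(s_0)\Delta''(s_0)>0$.
\end{lemma}

\begin{proof}
Let $\zeta\in J_c$ be critical and $u_0=\sqrt{2s_0}$. The operator $L(u_0)$ is semisimple. Its centralizer in $\mathfrak{sp}(4,\R)$ is $\mathfrak s\oplus\mathfrak a$, where $\mathfrak s$ is a real form of $\mathfrak{sl}_2$ and $\mathfrak a$ is the one-dimensional centre. For $(u,\zeta')$ near $(u_0,\zeta)$, conjugate $L$ analytically into this centralizer, and let $\ell(u,\zeta')$ be its $\mathfrak s$-component. Comparing eigenvalues we get
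$$
\tr\ell^2=\kappa\,\Delta(s),
$$
where the function $\kappa$ is non-zero and has the sign of $\Theta(s_0)$. At $\zeta$ we have $\ell=(u-u_0)\ell_1+\dots$, and $\tr\ell_1^2$ has the sign of $\Theta(s_0)\Delta''(s_0)$.

Near $u_0$ the analytic $\mathfrak{sp}$-valued functions commuting with $L$ are generated by $\ell/(u-u_0)$ and $\mathfrak a$. The functions $L,L^\#$ generate the same module as $\ell$ and $\mathfrak a$. Away from $\pm u_0$ there is no difference between the two modules, so $\dim\cZ/\cZ_0\leqslant1$. By Lemma~\ref{lem2}, $dG$ and $dH$ are independent at $\zeta$. Thus $\Xi$ is a manifold.

On $\Xi$ the function $\Delta/s^2$ differs from its value on $J_c$ by a non-zero constant multiple of $K-k$. Hence $K-k$ is proportional to the critical value of $\tr\ell^2/(\kappa s^2)$ with respect to $u$. So the Hessian of $K|_\Xi$ at $\zeta$ is a non-zero multiple of $\tr(\delta\ell^\perp)^2$. Here $\delta\ell^\perp$ is the projection of the variation of $\ell(u_0,\cdot)$ to the plane $\ell_1^\perp\subset\mathfrak s$.

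The map $T_\zeta\Xi\to\ell_1^\perp$ is onto. Indeed, for $Z\in\mathfrak s$ the variation
$$
\delta L=\Big[L(u),\ \frac{Z}{u-u_0}-\frac{\theta Z}{u+u_0}\Big]
$$
is tangent to $\mathcal X$ and annihilates $df_1,\dots,df_6$. Up to the circle action of Lemma~\ref{lem2}, it is therefore tangent to $\Xi$. The $\mathfrak s$-component of $\delta L(u_0)$ is $[\ell_1,Z]$, and these elements fill $\ell_1^\perp$.

Thus the Hessian has rank two, and the equation $\ell(u,\zeta')=0$ defines a smooth surface of critical points in $\Xi$. The trace form on $\mathfrak s$ is negative definite or has signature $(2,1)$. So it is definite on $\ell_1^\perp$ exactly when $\tr\ell_1^2<0$.
\end{proof}

We use the letters of \cite{BF} for the following patterns in a connected component of $\Xi$.
\begin{itemize}
\item[$A$:] a Liouville torus shrinks to a critical torus.
\item[$B$:] one Liouville torus splits into two through one hyperbolic torus.
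\item[$A^*$:] one Liouville torus passes into one through one hyperbolic torus.
\item[$C_2$:] two Liouville tori pass into two through two hyperbolic tori, each of which adjoins all four.
\end{itemize}
For $s_0>0$ distinguish two special cases:
\begin{itemize}
\item[(a)] $\Delta=\Phi$, and $s_0$ lies in a bounded band;
\item[(b)] $\Delta=\Psi$, $\varepsilon=1$, and $\Phi$ has a root less than $s_0$.
\end{itemize}

\begin{theorem}\label{th4}
Let $c\in\Sigma$ be simple. On the first side there are $N_0$ Liouville tori. The number of tori on the second side and the bifurcation are as follows.
\begin{center}
\begin{tabular}{l|c|l}
case & second side & bifurcation\\ \hline
$s_0<0$ & $0$ & $N_0\,A$\\
$s_0>0$, not special, elliptic & $2N_0$ & $N_0\,A$ on the second side\\
$s_0>0$, not special, hyperbolic & $2N_0$ & $N_0\,B$\\
{\rm(a)}, always hyperbolic & $N_0$ & $\frac12N_0\,C_2$\\
{\rm(b)}, elliptic & $N_0$ & $\frac12N_0\,A$ on each side\\
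{\rm(b)}, hyperbolic & $N_0$ & $N_0\,A^*$
\end{tabular}
\end{center}
In the two elliptic rows the remaining tori cross $\Sigma$ without bifurcation.
\end{theorem}

\begin{proof}
The numbers of tori follow from Theorems~\ref{th1} and~\ref{th3}. In case (a) we have $\Phi''(s_0)>0$, and $\Theta(s_0)<0$ would mean $c\in\Pi$. So this case is hyperbolic.

Let $s_0<0$. Then $J_c=J_c^\circ$ has $N_0$ components. The set $J^{-1}(\Gamma)$ is a proper analytic subset of $P^6$, so each component is a limit of regular tori. Near $c$ these tori form $N_0$ connected families. Hence exactly one family tends to each component.

In the elliptic case with $s_0>0$, let $n_1$ and $n_2$ be the numbers of critical tori approached from the first and from the second side. Then $n_1+n_2=N_0$, while $n_2-n_1$ is the increment of the number of Liouville tori. This gives both elliptic rows.

Consider the hyperbolic case. The signs in the proof of Proposition~\ref{prop3} can be measured on the bundle $\cM$, which away from the nodes is the cokernel of $L(u)-\mu$. For an imaginary piece take the Krein sign at one of its points. For a real oval or a real arc $o_1o_2$ that avoids the nodes, take its lift with $\mu>0$. Record whether the real line bundle along the lift is orientable, or whether it carries $v_1$ to $v_2$ or to $-v_2$. The tensor product with $\cN$ multiplies each of these signs by the corresponding sign of $\cN$. So they take all values independently and equally often, both on the critical tori and on the tori of any regular level.

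A piece that avoids the nodes persists when $k$ varies, and its sign is locally constant on $\Xi$. In the hyperbolic case no imaginary piece passes through a node. Indeed, for $\Delta=\Phi$ we have $m\sim\Phi/(4s\Theta)\geqslant0$ near the node. For $\Delta=\Psi$ either $m=\Theta/(2s)>0$ at the nodes, or the points of $\cE$ over $s_0$ are not real.

Suppose that all the signs of $J_c^\circ$ persist. They split $\Xi$ into $N_0$ open and closed parts. Each part has one critical torus, one torus on the first side, and two or one on the second. This gives $B$ or $A^*$. There remain two situations, in each of which exactly one sign is lost.

In the first, $\Delta=\Psi$ and $s_0$ lies in a band $[0,s_1]$ free of roots of $\Phi$. This case is not special. The persistent signs split $\Xi$ into parts with two critical tori, two tori on the first side and four on the second. Fix $s'$ slightly greater than $s_1$. On $\Xi$ we have $\Theta>0$ and $\Phi>0$ for $0\leqslant s\leqslant s'$, so $L(u)$ has no imaginary eigenvalues there. Orient the invariant plane of the eigenvalues with positive real part by $(v_1,v_2)$ at $u=0$, and extend the orientation by continuity. At $s=s'$ the restriction of $L$ to this plane has non-real eigenvalues, so it defines a sense of rotation. This sense is locally constant on $\Xi$.

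The symmetry $(w,z)\mapsto(-w,-z)$ is the conjugation by $\gamma=\diag(-1,1)$. It preserves $J$ and the Krein signs. It replaces $(v_1,v_2)$ by $(\gamma v_1,-\gamma v_2)$, and so reverses the sense of rotation. Hence each part consists of two halves exchanged by this symmetry, and each half is of type $B$.

The second situation is case (a). Now each part has two critical tori and two tori on each side. On the first side the two tori differ by the sign of the real piece over the band. On the second side they differ by the Krein sign on the new imaginary arc. Take a critical point $\zeta$. Here $\mathfrak s=\mathfrak{sl}(2,\R)$, and we may suppose that $\ell(u,\zeta)$ is diagonal, with $\ell_{11}$ increasing through zero at $u_0$.

The map $T_\zeta\Xi\to\ell_1^\perp$ is onto. So there are points of $\Xi$ arbitrarily close to $\zeta$ at which $\ell_{12}$ and $\ell_{21}$ have any prescribed signs on a fixed small interval around $u_0$. The eigenvalues of $\ell$ are given by $\mu^2=\ell_{11}^2+\ell_{12}\ell_{21}$.

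If $\ell_{12}\ell_{21}<0$, we are on the second side, and the Krein sign changes with the sign of $\ell_{12}$. If $\ell_{12}\ell_{21}>0$, we are on the first side. Along the interval, the eigenvector $(\ell_{12},\mu-\ell_{11})$ with $\mu>0$ turns from a direction near $(0,1)$ to a direction near $(\operatorname{sgn}\ell_{12},0)$. Along the rest of the real piece the bundle $\cM$ is close to that of $\zeta$. So the sign of this piece also changes with the sign of $\ell_{12}$. Thus $\zeta$ adjoins all four tori of its part, and the part is of type $C_2$.
\end{proof}

\end{document}
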